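\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,fullpage,enumerate}
\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{subsection}
\newenvironment{pf}{\noindent\underline{Proof}: }{\ $\blacksquare$\medskip}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\cW{\mathcal{W}}\def\cS{\mathcal{S}}\def\cL{\mathcal{L}}\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}\def\cO{\mathcal{O}}\def\cG{\mathcal{G}}
\def\Zn{Z^\natural}
\DeclareMathOperator{\As}{As}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Sym}{Sym}

\title{Single test vectors for the Asai and Rankin-Selberg Zeta integrals}
\author{Claude}
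\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a local field of characteristic zero, $E$ a quadratic extension of $F$ or $F\times F$, and $\pi$ an irreducible generic representation of $\GL_n(E)$. We prove that the Asai $L$-factor of $\pi$ (the Rankin-Selberg factor when $E=F\times F$) is equal to one Zeta integral, and not merely to a finite sum of them. The Whittaker function can be taken to be a pure tensor in the split case and $K$-finite in the Archimedean case. We also determine the set of all Zeta integrals. For Archimedean $F$ it is the whole of Jacquet's space of meromorphic functions attached to the $L$-factor. For $p$-adic $F$ it is cut out of the fractional ideal by explicit quadratic equations.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper decides which meromorphic functions occur as local Zeta integrals in the Rankin-Selberg theory of Asai $L$-functions. The main consequence is that the $L$-factor itself always occurs, at every place and for every generic representation.

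Let $F$ be a local field of characteristic zero. Let $E$ be a quadratic extension of $F$ (the inert case) or $F\times F$ (the split case), and let $\psi$ be a nontrivial character of $E/F$. Let $\pi$ be an irreducible generic representation of $\GL_n(E)$, with Whittaker model $\cW(\pi,\psi)$. For $W\in\cW(\pi,\psi)$ and $\phi\in\cS(F^n)$, consider
$$Z(s,W,\phi)=\int_{N_n(F)\backslash \GL_n(F)}W(h)\phi(e_nh)|\det h|_F^s\,dh .$$
In the inert case this is the integral of Flicker \cite{Fli} and Kable \cite{Kab}. In the split case $\pi=\pi_1\boxtimes\pi_2$, and it is the integral of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. We write $L(s,\pi,\As)$ for the Asai factor of the Langlands parameter of $\pi$, which is $L(s,\pi_1\times\pi_2)$ in the split case. We call $W$ \emph{pure} if we are in the inert case, or if $W=W_1\otimes W_2$ with $W_i$ a Whittaker function of $\pi_i$.

Beuzart-Plessis \cite[Theorem 1]{BP} proved in the inert case that $Z(s,W,\phi)/L(s,\pi,\As)$ is entire and satisfies the expected functional equation. He also showed that these quotients have no common zero when $\pi$ is nearly tempered. He conjectured that for every generic $\pi$ there is an identity
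$$L(s,\pi,\As)=\sum_i Z(s,W_i,\phi_i)$$
with finitely many terms. For $p$-adic fields this was known from \cite{JPSS} and from the work of Anandavardhanan-Rajan \cite{AR}, Henniart \cite{Hen} and Matringe \cite{Mat2}. In the split Archimedean case it is due to Jacquet \cite[Theorem 2.6]{Jac}. For $\C/\R$ it was proved by Chen, Cheng and Ishikawa \cite{CCI} when $n=2$, and recently by Jo and Yadav \cite{JY} for all $n$.

The test vector problem asks for such an identity with one term. It has been solved by explicit constructions for particular families. Over $p$-adic fields these include pairs with one unramified member (Kim \cite{Kim}), cuspidal pairs (Kurinczuk-Matringe \cite{KM}, see also \cite{Gro}) and distinguished cuspidal representations in odd residual characteristic \cite{AKMSS}. For $\C/\R$, Lin and She \cite{LS} treat the cohomological principal series, and Humphries and Jo \cite{HJ} show that the newform gives a polynomial multiple of the $L$-factor; see also the computations of Chen and Cheng \cite{CC}. To our knowledge the problem was open for general $\pi$, in the inert and split cases and for both kinds of fields. Our first result settles it. The terms ``standard'' and ``$K$-finite'' are defined in Section \ref{s:not}.

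\begin{theointro}\label{thm1}
Let $\pi$ be an irreducible generic representation of $\GL_n(E)$.
\begin{enumerate}[(i)]
\item There exist a pure $W\in\cW(\pi,\psi)$ and $\phi\in\cS(F^n)$ such that
$$Z(s,W,\phi)=L(s,\pi,\As).$$
\item If $F$ is Archimedean and $\psi$ is standard, there is a pure $K$-finite $W$ such that
$$\{Z(s,W,\phi)\mid \phi \text{ standard}\}=\C[s]\,L(s,\pi,\As).$$
\end{enumerate}
\end{theointro}

Taking the product over all places, the completed Asai or $\GL_n\times\GL_n$ $L$-function of any cuspidal automorphic representation is exactly one factorizable global Zeta integral.

Our second result describes the set of all Zeta integrals, with no linear combinations allowed. For Archimedean $F$, let $\cL(\pi)$ be Jacquet's space of meromorphic functions $f$ such that $f(s)/L(s,\pi,\As)$ is entire and $f$ decreases rapidly as $|\Im s|\to\infty$ in every vertical strip. For $p$-adic $F$, with residue field of order $q$, put
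$$\cD(\pi)=\Big\{u\in\C/\tfrac{2\pi i}{\log q}\mathbb Z\ \Big|\ \Hom_{\GL_n(F)}(\pi\otimes|\det|_F^u,\C)\neq0\Big\}.$$
The central character shows that $\cD(\pi)$ has at most $n$ elements, all with the same real part.

\begin{theointro}\label{thm2}
Let $\pi$ be an irreducible generic representation of $\GL_n(E)$.
\begin{enumerate}[(i)]
\item If $F$ is Archimedean, then $\{Z(s,W,\phi)\mid W\in\cW(\pi,\psi),\ \phi\in\cS(F^n)\}=\cL(\pi)$.
\item Let $F$ be $p$-adic and $f\in\C[q^s,q^{-s}]$. Then $f(s)L(s,\pi,\As)$ is of the form $Z(s,W,\phi)$ if and only if
$$f(u)f(u'+1)=f(u')f(u+1)\quad\text{for all }u,u'\in\cD(\pi).$$
When this holds, $W$ can be chosen pure.
\end{enumerate}
\end{theointro}

The condition in (ii) is a real restriction. If $E/F$ is unramified and $\pi=1\times1$, then $\cD(\pi)=\{u\mid q^{-u}=\pm1\}$, and $(1+q^{-s})L(s,\pi,\As)$ is a sum of Zeta integrals but is not one. The fact that $f=1$ is allowed is therefore not formal. It depends on the value of an orthogonal root number.

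The results have two limitations. The test vectors come from general position arguments, and we give no closed formula for them. In the split case of Theorem \ref{thm2}(i), $W$ belongs to the completed tensor product, and we do not claim that it can be chosen pure.

Section \ref{s:prelim} collects five independent tools: general position for multilinear forms, an estimate for a Mellin transform, two factorization lemmas, an integral formula for $K$-finite Whittaker functions, and a root number computation. Sections \ref{s:not} and \ref{s:mir} recall the basic properties of the Zeta integrals. In Section \ref{s:poly} we show that $K$-finite data give polynomial multiples of the Archimedean $L$-factor, with no common zero. The Archimedean cases of the two theorems are proved in Sections \ref{s:a1} and \ref{s:a2}. The $p$-adic cases are proved in Sections \ref{s:exc} and \ref{s:p}.

\subsection{General notation}

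We write $G_n=\GL_n$, $N_n$ for the upper triangular unipotent subgroup, $e_n=(0,\dots,0,1)$, and $P_n$ for the stabilizer of $e_n$. Representations are smooth, and of Casselman-Wallach type over Archimedean fields. Right translation is denoted by $R$, the contragredient of $\pi$ by $\widetilde\pi$, and its central character by $\omega_\pi$. We put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. We write $\cL_0$ for the algebra of entire functions that decrease rapidly in vertical strips. It is the image under the Mellin transform of the Schwartz space $\cS(\R_{>0})$ of functions decreasing rapidly, with all derivatives, at $0$ and $\infty$.

\section{Preliminaries}\label{s:prelim}

\subsection{Multilinear forms in general position}

Let $r\in\{1,2\}$, let $V_1,\dots,V_r,U$ be complex vector spaces, and put $V=\prod_i V_i$. A \emph{box} $\beta$ is a choice of finite-dimensional subspaces $V_i^\beta\subset V_i$ and $U^\beta\subset U$. For a multilinear form $t$ on $V\times U$, set
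$$N_\beta(t)=\{v\in V^\beta\mid t(v,U^\beta)=0\},\qquad c_\beta(t)=\codim_{V^\beta}N_\beta(t).$$
Every component of $N_\beta(t)$ is a cone, so $c_\beta(t)$ does not decrease when $\beta$ is enlarged. We call $t$ \emph{wide} if $c_\beta(t)$ is unbounded. For $r=1$ this means that $t$ has infinite rank. For $r=2$, $c_\beta(t)$ is the geometric rank of \cite{KMZ}.

\begin{lem}\label{l:gen}
Let $Y$ be a complex algebraic variety and $(t_y)_{y\in Y}$ a family of wide forms such that each function $y\mapsto t_y(v,u)$ is regular. Let $\ell:V\to\C^e$ be multilinear and let $c$ be in its image. Then there is $v\in V$ with $\ell(v)=c$ and $t_y(v,\cdot)\neq0$ for all $y\in Y$.
\end{lem}

\begin{pf}
Fix $m>e+\dim Y$. The sets $Y_\beta=\{y\mid c_\beta(t_y)<m\}$ are closed, by semicontinuity of the dimension of $N_\beta(t_y)$ at the origin. They decrease with $\beta$ and have empty intersection. As $Y$ is Noetherian, $Y_\beta=\emptyset$ for all large $\beta$. Then $\bigcup_yN_\beta(t_y)$ lies in a closed subset of $V^\beta$ of codimension at least $m-\dim Y>e$. For large $\beta$, the set $\ell^{-1}(c)\cap V^\beta$ is nonempty and of codimension at most $e$, so it is not contained in that subset.
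\end{pf}

\begin{lem}\label{l:wide}
Let $F$ be $p$-adic and $n\geqslant2$. Let $V_1,V_2,V_3$ be admissible representations of $\SL_n(F)$ with no proper subrepresentation of finite codimension. Then every nonzero invariant trilinear form $t$ on $V_1\times V_2\times V_3$ is wide.
\end{lem}

\begin{pf}
We first show that $t$ does not vanish on a product $U_1\times U_2\times U_3$ of subspaces of finite codimension. Suppose it does. The $v\in V_1$ for which $t(v,\cdot,\cdot)$ has finite rank form a subrepresentation containing $U_1$, hence all of $V_1$. The same holds for $V_3$. Let $C_1,C_3$ be complements of $U_1,U_3$. The $v\in U_2$ with $t(C_1,v,V_3)=t(V_1,v,C_3)=0$ then form a subspace of finite codimension, and they satisfy $t(V_1,v,V_3)=0$. So the radical of $t$ in $V_2$ is a subrepresentation of finite codimension. This forces $t=0$, a contradiction.

Fix $m$. The group $\SL_n(\cO_F)$ has only finitely many irreducible smooth representations of dimension less than $m$. Indeed, in such a representation the characters of a root subgroup form a set of fewer than $m$ elements, stable under $(\cO_F^\times)^2$. Their conductors are therefore bounded, and the representation is trivial on an open subgroup depending only on $m$. By admissibility and the first paragraph, $t$ is nonzero on a product of three irreducible $\SL_n(\cO_F)$-subrepresentations, each of dimension at least $m$. We replace the $V_i$ by these, call the resulting box $\beta$, and show that $c_\beta(t)\geqslant m/2$.

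Give the $V_i$ invariant Hermitian norms and normalize $\|t\|=1$. By Schur's lemma, $\|t(v,\cdot,\cdot)\|^2=\|v\|^2/\dim V_1$, and likewise in the other variables. Suppose $t$ vanishes on $U_1\times U_2\times U_3$. Expanding $t$ in orthonormal bases adapted to the $U_i$ gives $1\leqslant\sum_i\codim U_i/\dim V_i$. Hence
\begin{equation}\label{e:slice}
\codim U_1+\codim U_2+\codim U_3\geqslant m .
\end{equation}
The last step is the tangent space argument of \cite{CM} and \cite{AKZ}. Let $X_j\subset V_1$ be the locus where $t(v,\cdot,\cdot)$ has rank $j$. Then $c_\beta(t)=\codim X_j+j$ for some $j$. Take a smooth point $v$ on a component of $X_j$ of largest dimension. Let $U_1$ be the tangent space at $v$, and let $U_2,U_3$ be the two kernels of $t(v,\cdot,\cdot)$. Along a curve $v(z)$ in $X_j$ through $v$, any $v_2\in U_2$ extends to a holomorphic family with $t(v(z),v_2(z),\cdot)=0$. Differentiating shows that $t$ vanishes on $U_1\times U_2\times U_3$. By (\ref{e:slice}), $\codim X_j+2j\geqslant m$, and so $c_\beta(t)\geqslant m/2$.
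\end{pf}

\subsection{An estimate for a Mellin transform}\label{s:mellin}

For an array $y=(y_{ij})_{1\leqslant i,j\leqslant n}$ of positive numbers, put
$$\cF(y)=y_{11}+\sum_{i\geqslant2,\,j\geqslant 1}\frac{y_{ij}}{y_{i-1,j}}+\sum_{i\geqslant 1,\,j\geqslant2}\frac{y_{ij}}{y_{i,j-1}},\qquad \Delta(y)=\prod_iy_{ii}.$$
Let $\cH(y)$ be the sum of those quotients that involve only entries $y_{ij}$ with $i\geqslant j$. Then $\cF(y)=y_{11}+\cH(y)+\cH({}^ty)$. We denote by $z_e$ the monomials occurring in $\cF$. The scaling $y_{ij}\mapsto t^{i+j-1}y_{ij}$ multiplies each $z_e$ by $t$ and $\Delta$ by $t^{n^2}$. The function $\cF$ is the energy in the geometric RSK correspondence \cite{OSZ}, from which the next inequality can also be deduced.

\begin{lem}\label{l:amgm}
There are $m_e>0$ with $\Delta=\prod_ez_e^{m_e}$. Moreover $\Delta\leqslant(\cF/n^2)^{n^2}$.
\end{lem}

\begin{pf}
Let $m_e=z_e(y^*)$, where $y^*$ is the symmetric array
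$$y^*_{ij}=\frac{(i-1)!\,(j-1)!\,(n+j-1)!}{(n-i)!\,(i+j-2)!\,(i+j-1)!}\qquad(i\geqslant j).$$
Thus $y_{11}^*=n$ and, for $i>j$ and $i\geqslant j\geqslant2$ respectively,
$$\frac{y^*_{ij}}{y^*_{i-1,j}}=\frac{(i-1)(n-i+1)}{(i+j-2)(i+j-1)},\qquad \frac{y^*_{ij}}{y^*_{i,j-1}}=\frac{(j-1)(n+j-1)}{(i+j-2)(i+j-1)}.$$
In $\prod z_e^{m_e}$, a variable $y_{ij}$ with $i>j$ has total exponent $\frac{n-i+j}{i+j-1}$ in the numerators and also in the denominators. For $y_{ii}$ these exponents are $\frac{n+i-1}{2i-1}$ and $\frac{n-i}{2i-1}$. Hence the product is $\Delta$, and the scaling gives $\sum m_e=n^2$. Since $\prod_i(2i-2)!\,(2i-1)!=\prod_i(i-1)!\,(n+i-1)!$, we have $\prod m_e^{m_e}=\Delta(y^*)=1$. The weighted arithmetic-geometric mean inequality now gives $\cF/n^2\geqslant\prod(z_e/m_e)^{m_e/n^2}=\Delta^{1/n^2}$.
\end{pf}

\begin{prop}\label{p:mellin}
Let $d\in\{1,2\}$ and let $y^\mu$ be a monomial with complex exponents. Put
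$$J(s)=\int y^\mu\,\Delta(y)^{ds/2}e^{-\pi d\cF(y)}\,d^\times y,$$
the integral being over all arrays or over all symmetric arrays. In some right half-plane it converges absolutely and satisfies $|J(s)|\ll|s|^C|\Gamma_\R(s)|^{dn^2}$ for some $C$.
\end{prop}

\begin{pf}
Some of the $z_e$ form a system of multiplicative coordinates. By Lemma \ref{l:amgm}, for large $\Re s$ the integrand has modulus $\prod z_e^{c_e}e^{-\pi dz_e}$ with all $c_e>0$. This gives convergence. Put $N=dn^2$. Integrating along the orbits of the scaling gives
$$J(s)=(\pi d)^{-Ns/2-c}\,\Gamma(Ns/2+c)\int_{\cF=1}y^\mu\Delta^{ds/2}\,d\nu$$
for some $c\in\C$ and some measure $\nu$. The last integral converges absolutely at some real point. By Lemma \ref{l:amgm}, it is $O\big((n^2)^{-N\Re s/2}\big)$ to the right of that point. So $|J(s)|\ll(\pi N)^{-N\Re s/2}|\Gamma(Ns/2+c)|$. Finally, Stirling's formula gives $|\Gamma(Ns/2+c)|\ll|s|^CN^{N\Re s/2}|\Gamma(s/2)|^N$ in a right half-plane.
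\end{pf}

\subsection{Two factorization lemmas}

The following are one-term versions of the Dixmier-Malliavin theorem \cite{DM}. Statements of this kind are well known, and we prove the forms that we need.

\begin{lem}\label{l:fac1}
Every $h\in\cL_0$ is a product of two elements of $\cL_0$.
\end{lem}

\begin{pf}
Choose $1<T_1<T_2<\cdots$ tending to infinity such that $|h(\sigma+it)|\leqslant|t|^{-2j}$ for $|\sigma|\leqslant j$ and $|t|\geqslant T_j$. Let $\theta_0(t)=j\log|t|$ for $T_j\leqslant|t|<T_{j+1}$, and $\theta_0(t)=0$ for $|t|<T_1$. The function $\theta(t)=\inf_u(\theta_0(u)+|t-u|)$ is $1$-Lipschitz, and $\min(\theta_0(t/2),|t|/2)\leqslant\theta(t)\leqslant\theta_0(t)$. Hence $\theta(t)/\log|t|\to\infty$, and $|h(\sigma+it)|\ll e^{-2\theta(t)}$ in each vertical strip. The entire function $g(s)=\pi^{-1/2}\int_\R\theta(u)e^{(s-iu)^2}du$ satisfies $g(\sigma+it)=\theta(t)+O(1)$ in each vertical strip. So $h=e^{-g}\cdot he^{g}$ is the required factorization.
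\end{pf}

\begin{lem}\label{l:fac2}
Let $v$ be a vector in a smooth Fr\'echet representation $R$ of a compact Lie group $K$. Let $\Sigma$ be a set of $K$-types in which $v$ has no component. Then $v=R(\alpha)v'$, where $v'$ has no component in $\Sigma$, and $\alpha\in C^\infty(K)$ acts by zero on the types in $\Sigma$.
\end{lem}

\begin{pf}
Let $p_0\leqslant p_1\leqslant\cdots$ be seminorms defining the topology. Let $c_\tau\geqslant1$ be one plus the Casimir eigenvalue of the type $\tau$. The components $v_\tau$ satisfy $p_j(v_\tau)=O(c_\tau^{-N})$ for all $j$ and $N$. So there are integers $j(\tau)\to\infty$ with $p_{j(\tau)}(v_\tau)\leqslant c_\tau^{-2j(\tau)}$ for almost all $\tau$. Take $v'=\sum_\tau c_\tau^{j(\tau)}v_\tau$ and $\alpha=\sum_{\tau\notin\Sigma}c_\tau^{-j(\tau)}\dim(\tau)\overline{\Tr\tau}$.
\end{pf}

\subsection{Whittaker functions on the torus}\label{s:god}

Let $k$ be $\R$ or $\C$, let $d=[k:\R]$, and let $\psi_k(z)=e^{2\pi i\Tr_{k/\R}(uz)}$ with $|u|=1$. A \emph{standard} Schwartz function on $k^m$ is a polynomial in the real coordinates times $e^{-\pi d\|x\|^2}$. Such functions are dense in $\cS(k^m)$.

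Let $\chi_1,\dots,\chi_n$ be characters of $k^\times$, with $|\chi_i|=|\cdot|_k^{\nu_i}$ and $\nu_1\geqslant\dots\geqslant\nu_n$. Consider the principal series $I=\chi_1\times\dots\times\chi_n$ and $I'=\chi_2\times\dots\times\chi_n$. Let $\cW(I)$ and $\cW(I')$ be their images under the Jacquet integral. We use Jacquet's formula for the Whittaker functions of Godement sections \cite[\S7]{Jac}. For $\Phi\in\cS(M_{n-1,n}(k))$ and $W'\in\cW(I')$, the iterated integral
\begin{multline}\label{e:god}
W_{\Phi,W'}(g)=\chi_1(\det g)|\det g|_k^{\frac{n-1}2}\int_{G_{n-1}(k)}\Big(\int_{k^{n-1}}\Phi\big(h(1_{n-1},x)g\big)\psi_k(-x_{n-1})\,dx\Big)\\ \times W'(h^{-1})\chi_1(\det h)|\det h|_k^{\frac n2}\,dh
\end{multline}
converges and defines an element of $\cW(I)$.

Take $\Phi(X,x)=\Phi_1(X)\Phi_2(x)$ with $\Phi_1\in C_c^\infty(G_{n-1}(k))$, and change variables in $h$. We find that for any $\alpha\in C_c^\infty(G_{n-1}(k))$ and $\phi'\in\cS(k^{n-1})$ there is $\Phi$ with
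\begin{equation}\label{e:res}
W_{\Phi,W'}(\diag(g,1))=|\det g|_k^{1/2}\int_{G_{n-1}(k)}\alpha(h)W'(gh)\phi'(e_{n-1}gh)\,dh .
\end{equation}

The next lemma is a version, for $K$-finite vectors, of Givental's integral \cite{Giv}.

\begin{lem}\label{l:giv}
Let $W$ be a $K$-finite Whittaker function of an irreducible generic representation $\sigma$ of $G_n(k)$. On positive diagonal matrices $a$, the function $W(a)$ is a finite linear combination of integrals
$$\int y^\mu e^{-\pi d\cH(y)}\prod_{i>j}d^\times y_{ij},\qquad y=(y_{ij})_{i\geqslant j},\quad y_{ii}=a_{n+1-i}^2 .$$
\end{lem}

\begin{pf}
Choose $I$ as above having $\sigma$ as a constituent. Define $\cG(I)\subset\cW(I)$ inductively: it is $\C\chi_1$ if $n=1$, and otherwise it is the span of the $W_{\Phi,W'}$ with $\Phi$ standard and $W'\in\cG(I')$. It is a $(\mathfrak g,K)$-module. It is nonzero by induction. Indeed, for $W'\neq0$ the map $\Phi\mapsto W_{\Phi,W'}(1)$ is a tempered distribution by the Banach-Steinhaus theorem, and it is nonzero by (\ref{e:res}). An irreducible submodule of $\cG(I)$ is generic, and $\sigma$ is the only generic constituent of $I$. So $W\in\cG(I)$, and it suffices to prove the assertion for elements of $\cG(I)$.

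In (\ref{e:god}), take $g=a$ and use Iwasawa coordinates $h^{-1}=ub\kappa$, with $b$ positive diagonal. By $K$-finiteness, the integral over $\kappa$ gives a finite sum of expressions of the same kind with $\kappa=1$. Put $v=u^{-1}(1_{n-1},x)$. This is an arbitrary upper unipotent matrix of size $(n-1)\times n$. Up to a character of $a$, we are left with terms
$$\int b^{\mu'}W'(b)\int\Phi(b^{-1}va)\,\psi_k\Big(-\sum_lv_{l,l+1}\Big)dv\,d^\times b .$$
The diagonal entries of $b^{-1}va$ are $a_l/b_l$, and the entries above the diagonal are $v_{lm}a_m/b_l$. So the inner integral is a product of Gaussian integrals. It equals a Laurent polynomial in $a,b$ times
$$\exp\Big(-\pi d\sum_{l<n}\big((a_l/b_l)^2+(b_l/a_{l+1})^2\big)\Big).$$
Set $y_{i,i-1}=b_{n+1-i}^2$, and apply the induction hypothesis to $W'(b)$ with the array $(y_{i+1,j})_{i\geqslant j}$. The exponents add up to $-\pi d\cH(y)$. All these integrals converge absolutely, since for fixed $a$ each $y_{ij}^{\pm1}$ is bounded by a constant times a power of $\cH(y)$.
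\end{pf}

\subsection{Root numbers of conjugate-orthogonal parameters}

Here $E/F$ is a quadratic extension of $p$-adic fields, with quadratic character $\eta$. Let $\psi'$ be a nontrivial character of $F$, let $\lambda_{E/F}=\epsilon(\frac12,\eta,\psi')$, and let $\tau\in E^\times$ have trace zero. For parameters of distinguished cuspidal representations, the next proposition should be compared with \cite{AKMSS}. The proof follows the treatment of adjoint root numbers by Gross and Reeder \cite{GR}.

\begin{prop}\label{p:root}
Let $\sigma$ be an $n$-dimensional representation of $W_E\times\SL_2(\C)$ which is conjugate-orthogonal in the sense of \cite{GGP}. Then
$$\epsilon(\tfrac12,\As\sigma,\psi')=\lambda_{E/F}^{n(n-1)/2}\det\sigma(\tau)^{n-1}.$$
\end{prop}

\begin{pf}
Let $\theta(g)={}^tg^{-1}$. The hypothesis means that $\sigma$ extends to a homomorphism $\widetilde\sigma$ from $W_F\times\SL_2(\C)$ to $\GL_n(\C)\rtimes\langle\theta\rangle$ that lifts the projection to $\mathrm{Gal}(E/F)\simeq\langle\theta\rangle$. Then $\As\sigma=\varrho\circ\widetilde\sigma$, where $\varrho$ is the action on $M_n(\C)$ in which $\GL_n(\C)$ acts by conjugation and $\theta$ by transposition. In particular $\As\sigma$ is orthogonal. Also $\det\sigma$ is trivial on $F^\times$. So both sides of the formula are fourth roots of unity.

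We reduce to the case of finite image. Write $\As\sigma=\bigoplus_k M_k\otimes\Sym^k$. The root number of $M_k\otimes\Sym^k$ is $\epsilon(\frac12,M_k,\psi')^{k+1}\det(-\mathrm{Frob}\mid M_k^{I_F})^k$, where $I_F$ is the inertia group. The last factor is $1$, because $M_k^{I_F}$ is orthogonal for even $k$ and symplectic for odd $k$. We may therefore replace $\sigma$ by its restriction to $W_E$. It is then a sum of irreducible conjugate-orthogonal representations and of pairs $\rho|\cdot|^t\oplus(\rho^c)^\vee|\cdot|^{-t}$ with $\rho$ of finite image. The irreducible ones have finite image, since their determinants have finite order. Both sides of the formula are continuous in $t$, so we may take $t=0$.

After conjugation, $\widetilde\sigma$ now has finite image in $H=U(n)\rtimes\langle\theta\rangle$. On $H$, the representation $\varrho$ is real. Let $\varrho_0=1^{\oplus n(n+1)/2}\oplus\eta^{\oplus n(n-1)/2}$, which agrees with $\varrho$ on $\langle\theta\rangle$. Let $\varrho_1:H\to O(2)$ be the representation induced from the character $\det$ of $U(n)$. The real virtual representation
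$$M=\varrho-\varrho_0-(n-1)(\varrho_1-1-\eta)$$
restricts to zero on $\langle\theta\rangle$. So it has dimension zero and trivial determinant. On $U(n)$ we have $w_2(\varrho)=(n-1)c_1$ and $w_2(\varrho_1)=c_1$ modulo $2$, as one sees on the diagonal torus. Hence $w_2(M)$ restricts to zero on both $U(n)$ and $\langle\theta\rangle$. Since $BU(n)$ is simply connected, the Serre spectral sequence gives $w_2(M)=0$ in $H^2(BH,\mathbb Z/2)$.

By Deligne's theorem \cite{Del}, the root number of a real virtual Galois representation of dimension zero and trivial determinant is its class $w_2$. So $\epsilon(\frac12,M\circ\widetilde\sigma,\psi')=1$. By inductivity in degree zero, this reads
$$\epsilon(\tfrac12,\As\sigma,\psi')=\lambda_{E/F}^{n(n-1)/2}\,\epsilon(\tfrac12,\det\sigma,\psi'\circ\Tr_{E/F})^{n-1}.$$
The last root number equals $\det\sigma(\tau)$ by the theorem of Fr\"ohlich and Queyrut \cite{FQ}.
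\end{pf}

\section{Zeta integrals and proof of the main theorems}

\subsection{Notation and known results}\label{s:not}

We return to the setting of the introduction. Write $\psi(z)=\psi'(\Tr_{E/F}(\tau z))$, with $\psi'$ a character of $F$. Let $\widehat\phi$ be the self-dual Fourier transform with respect to $\psi'$. Put $\widetilde W(g)=W(w_n{}^tg^{-1})$, where $w_n$ is the antidiagonal permutation matrix, and
$$\Zn(s,W,\phi)=Z(s,W,\phi)/L(s,\pi,\As).$$
Let $K_F\subset G_n(F)$ and $K\subset G_n(E)$ be the usual maximal compact subgroups. For Archimedean $F$, we call $\psi$ \emph{standard} if $\psi'(x)=e^{2\pi i\Tr_{F/\R}x}$ and $\tau=\pm i$ or $\pm(1,-1)$. Standard Schwartz functions were defined in Section \ref{s:god}.

We use the following results.
\begin{enumerate}[(A)]
\item (\cite[Lemma 3.3.1, Theorems 3.4.1, 3.5.1, 3.5.2]{BP}, \cite{JPSS}, \cite{Jac}.) For large $\Re s$ the integral $Z$ converges absolutely. For Archimedean $F$ it is then bounded in vertical strips by continuous seminorms in $W$ and $\phi$. The function $\Zn$ is entire and of finite order in vertical strips, and
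\begin{equation}\label{e:fe}
\Zn(1-s,\widetilde W,\widehat\phi)=e(s,\pi)\Zn(s,W,\phi),
\end{equation}
where $e(s,\pi)=\omega_\pi(\tau)^{n-1}|\tau|_E^{\frac{n(n-1)}2(s-\frac12)}\lambda_{E/F}^{-\frac{n(n-1)}2}\epsilon(s,\pi,\As,\psi')$.
\item (\cite{JPSS}, \cite{AR}, \cite{Hen}, \cite{Mat2}.) For $p$-adic $F$, the functions $\Zn$ span $\C[q^s,q^{-s}]$.
\item (\cite[Theorem 2.6]{Jac}.) In the split Archimedean case, the functions $\Zn$ have no common zero.
\item (\cite{GK}, \cite{Jac2}, \cite{Kem}.) The restrictions to $P_n(E)$ of the elements of $\cW(\pi,\psi)$ include all of $C_c^\infty(N_n(E)\backslash P_n(E),\psi)$.
\end{enumerate}

For $h\in G_n(F)$ and $t\in F^\times$, changes of variables give
\begin{align}
Z(s,R(h)W,R(h)\phi)&=|\det h|_F^{-s}Z(s,W,\phi),\label{e:eq1}\\
Z(s,W,\phi(t^{-1}\cdot))&=\omega_\pi(t)|t|_F^{ns}Z(s,W,\phi).\label{e:eq2}
\end{align}
Changing $\psi$ amounts to translating $W$ on the left by a diagonal element of $G_n(F)$. This multiplies $Z$ by $c|t|_F^s$ for some $c\neq0$ and $t\in F^\times$. By (\ref{e:eq1}), the set of Zeta integrals does not depend on $\psi$, and neither does the set of those with pure $W$. So for Archimedean $F$ we assume from now on that $\psi$ is standard. Then $e(s,\pi)$ is constant in $s$.

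Differentiating (\ref{e:eq2}) at $t=1$ shows that, for Archimedean $F$ and fixed $W$, the integrals $Z(s,W,\phi)$ form a $\C[s]$-module. This remains true if $\phi$ is restricted to standard functions.

\begin{lem}\label{l:cont}
Let $F$ be Archimedean. Then $\Zn(s,\cdot,\cdot)$ is continuous, locally uniformly in $s\in\C$, and every $Z(s,W,\phi)$ belongs to $\cL(\pi)$.
\end{lem}

\begin{pf}
Take a strip whose edges lie far to the right and far to the left. By (A), the function $e^{s^2}\Zn(s,W,\phi)$ is bounded on both edges by continuous seminorms in $W$ and $\phi$. The Phragm\'en-Lindel\"of principle gives the first assertion. By the $\C[s]$-module structure, $Z$ decreases rapidly on the right edge. By (\ref{e:fe}) and Stirling's formula it does so on the left edge as well. Now apply the same principle to $P(s)Z(s,W,\phi)$, for all polynomials $P$ that cancel the poles of the $L$-factor in the strip.
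\end{pf}

For $n=1$ the integrals are those of Tate, and they form a vector space. Theorems \ref{thm1} and \ref{thm2}(ii) are then classical. In the Archimedean case this space contains $\cL_0$, and also $\cL_0L(s,\pi,\As)$ by (\ref{e:eq2}). So Theorem \ref{thm2}(i) follows from the identity
\begin{equation}\label{e:L}
\cL(\pi)=\cL_0\,L(s,\pi,\As)+\cL_0
\end{equation}
of \cite[Lemma 12.2]{Jac}, which holds for all $n$. From now on $n\geqslant2$.

\subsection{Mirabolic integrals}\label{s:mir}

For large $\Re s$, put
$$\Psi(s,W)=\int_{N_{n-1}(F)\backslash G_{n-1}(F)}W(\diag(g,1))|\det g|_F^{s-1}dg .$$
Then $\Psi(s,R(p)W)=|\det p|_F^{1-s}\Psi(s,W)$ for $p\in P_n(F)$. With suitable measures, the Iwasawa decomposition gives
\begin{equation}\label{e:iw}
Z(s,W,\phi)=\int_{K_F}\Psi(s,R(k)W)\int\phi(te_nk)\,\omega_\pi(t)|t|_F^{ns}\,d^\times t\,dk .
\end{equation}
Here $t$ runs over $F^\times$ in the $p$-adic case and over $\R_{>0}$ in the Archimedean case.

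If $F$ is $p$-adic, taking $\phi$ supported near $e_n$ shows that $\Psi(s,W)$ is a Zeta integral.

Suppose $F$ is Archimedean. For $\alpha\in C^\infty(K_F)$ and $\rho\in\cS(\R_{>0})$, define a Schwartz function by $\phi_{\alpha,\rho}(te_nk)=\rho(t)\int_{K_F\cap P_n(F)}\alpha(k'k)\,dk'$. Then (\ref{e:iw}) gives
\begin{equation}\label{e:alpha}
Z(s,W,\phi_{\alpha,\rho})=\rho^*(s)\,\Psi(s,R(\alpha)W),\qquad \rho^*(s)=\int_0^\infty\rho(t)\omega_\pi(t)|t|_F^{ns}\,d^\times t .
\end{equation}
The function $\rho^*$ is an arbitrary element of $\cL_0$. By Lemma \ref{l:fac2}, every element of $\cL_0\Psi(s,W)$ is therefore a Zeta integral.

\subsection{The Archimedean integrals with $K$-finite data}\label{s:poly}

In this section and the next two, $F$ is Archimedean. For $\C/\R$, the first proposition follows from the theorem of Jo and Yadav \cite{JY}. We include a short pointwise proof. Like theirs, it removes an extreme exponent and uses the functional equation.

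\begin{prop}\label{p:nv}
For every $s_0\in\C$, the form $\Zn(s_0,\cdot,\cdot)$ is nonzero.
\end{prop}

\begin{pf}
By (C) we may assume $E/F=\C/\R$. We use induction on $n$, starting from Tate's case $n=1$. The representation $\pi$ is an irreducible principal series $\chi_1\times\dots\times\chi_n$, with exponents $\nu_1\geqslant\dots\geqslant\nu_n$. By (\ref{e:fe}) we may replace $(\pi,s_0)$ by $(\widetilde\pi,1-s_0)$. So we may assume that $\Re s_0+\nu_1+\nu_n>0$. The representation $\pi'=\chi_2\times\dots\times\chi_n$ is irreducible and generic, and
$$L(s,\pi,\As)=L(s,\pi',\As)\,L(s,\chi_1|_{\R^\times})\prod_{j>1}L(s,\chi_1\chi_j^c),$$
where $\chi_j^c(z)=\chi_j(\bar z)$. All factors on the right except the first are finite and nonzero at $s_0$.

Suppose that $\Zn(s_0,\cdot,\cdot)=0$. By Section \ref{s:mir}, $\Psi(s,W)/L(s,\pi',\As)$ then vanishes at $s_0$ for all $W$. For $W$ as in (\ref{e:res}), we have, up to a constant,
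$$\Psi(s,W)=\int_{G_{n-1}(\C)}\alpha(h)\,Z\big(s,R(h)W',(R(h)\phi')|_{\R^{n-1}}\big)\,dh .$$
Divide by $L(s,\pi',\As)$, continue to $s_0$ by Lemma \ref{l:cont}, and let $\alpha$ tend to the Dirac measure at $1$. We get $\Zn(s_0,W',\phi'|_{\R^{n-1}})=0$ for all $W'$ and $\phi'$. This contradicts the induction hypothesis.
\end{pf}

The next proof combines Godement sections, a common scaling variable and the functional equation. Lin and She \cite{LS} use this strategy for their cohomological vectors; here it is applied to all $K$-finite vectors. In the split case the statement goes back to Jacquet and Shalika, see \cite{Jac}.

\begin{prop}\label{p:poly}
If $W$ is $K$-finite and $\phi$ is standard, then $\Zn(s,W,\phi)$ is a polynomial. These polynomials span $\C[s]$.
\end{prop}

\begin{pf}
Let $d=[F:\R]$. Use the Iwasawa decomposition and integrate over $K_F$. Then $Z(s,W,\phi)$ becomes a finite linear combination of integrals
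$$\int W_1(a)\,a^{\mu}e^{-\pi da_n^2}(\det a)^{ds}\,d^\times a$$
over positive diagonal matrices, with $W_1$ pure and $K$-finite.

Insert Lemma \ref{l:giv}. In the split case the two factors of $W_1$ give two triangular arrays with the same diagonal, which we join into a square array. In the inert case $k=\C$, so the exponent is $-2\pi\cH(y)$, and we extend $y$ to a symmetric array. In both cases the total exponent is $-\pi d\cF(y)$, and $(\det a)^2=\Delta(y)$. So $Z(s,W,\phi)$ is a finite linear combination of the integrals $J(s)$ of Proposition \ref{p:mellin}.

The factor $L(s,\pi,\As)$ is a constant times a product of $dn^2$ functions $\Gamma_\R(s+b)$. Hence $\Zn(s,W,\phi)$ has polynomial growth in a right half-plane. Now $\widetilde W$ is $K$-finite, $\widehat\phi$ is standard and $e(s,\pi)$ is constant. So (\ref{e:fe}) gives polynomial growth in a left half-plane too. The Phragm\'en-Lindel\"of principle covers the strip in between, and Liouville's theorem shows that $\Zn$ is a polynomial.

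The span of these polynomials is an ideal. It has no zero, by Proposition \ref{p:nv}, Lemma \ref{l:cont} and density.
\end{pf}

\subsection{Proof of Theorem \ref{thm1} in the Archimedean case}\label{s:a1}

It suffices to prove (ii). Let $r=1$ in the inert case and $r=2$ in the split case. Write the space of $K$-finite vectors as $V_1$ or $V_1\otimes V_2$ accordingly. Fix a large real number $s_0$ and let $t=\Zn(s_0,\cdot,\cdot)$, which is nonzero.

The distributions $t(W,\cdot)$ span a space of dimension at least $2$. Otherwise, by (\ref{e:eq1}), they would span a line stable under $G_n(F)$, hence fixed by $\SL_n(F)$. A distribution on $F^n$ fixed by $\SL_n(F)$ is a combination of the Dirac measure at $0$ and the Haar measure. For large $s_0$ this contradicts (\ref{e:eq2}). In the split case, the radical of $t$ in each $\pi_i$ is a proper closed subrepresentation, hence zero. By density, $t$ thus has rank at least $2$ in the variable $\phi$ on $K$-finite standard data. When $r=2$, it also has rank at least $2$ in each variable $v_i\in V_i$.

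By Proposition \ref{p:poly}, we can choose finite-dimensional subspaces $V_i^0\subset V_i$ and standard functions $\phi_1,\dots,\phi_m$ with two properties. First, these rank conditions still hold after restriction. Second, the polynomials
$$B_j(s,v)=\Zn(s,v_1\otimes\dots\otimes v_r,\phi_j),\qquad v\in V^0=\prod_iV_i^0,$$
do not all vanish identically in $v$ at any value of $s$.

The $B_j$ have no nonconstant common factor in the ring of polynomials in $(s,v)$. Indeed, such a factor would be homogeneous of degree $0$ or $1$ in each $v_i$. If all these degrees are $0$, the second property fails. If they are all $1$, then $t$ has rank at most $1$ in the variable $\phi$. If $r=2$ and the factor has degree $1$ in $v_i$ only, then $t$ has rank at most $1$ in the variable $v_i$.

So the common zero locus of the $B_j$ has codimension at least $2$ in $\C\times V^0$, and its projection to $V^0$ is not Zariski dense. Choose $v$ outside this projection and put $W=v_1\otimes\dots\otimes v_r$. The polynomials $B_j(\cdot,v)$ are coprime. Hence the ideal $\{\Zn(s,W,\phi)\mid\phi\text{ standard}\}$ is all of $\C[s]$. $\blacksquare$

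\subsection{Proof of Theorem \ref{thm2} in the Archimedean case}\label{s:a2}

One inclusion is Lemma \ref{l:cont}. For the other, we realize the two summands of (\ref{e:L}) with data of disjoint $K_F$-types, so that the data can be added. Let $C$ be a Casimir element of $K_F$, and let $Y\in\mathfrak{gl}_n(F)$ be the elementary matrix $E_{1n}$.

\begin{lem}\label{l:psi}
\begin{enumerate}[(i)]
\item Every $h\in\cL_0$ is of the form $\Psi(s,W)$.
\item For every monic polynomial $p$ of degree $m\geqslant1$, there is a nonzero $Q\in\C[s]$ such that $\Psi(s,R(p(C))R(Y)^{2m}W)=Q(s)\Psi(s,W)$ for all $W$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) By (D), the vector space $\{\Psi(s,W)\}$ contains the Mellin transforms of all elements of $C_c^\infty(\R_{>0})$. It is an $\cL_0$-module, since we may convolve $W$ with $\cS(\R_{>0})$ along the subgroup $\{\diag(t,1,\dots,1)\}$. By \cite{DM}, $\cS(\R_{>0})$ is spanned by the convolutions $C_c^\infty(\R_{>0})*\cS(\R_{>0})$. The claim follows.

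(ii) For $x\in F^{n-1}$, let $\bar u(x)$ be the matrix obtained from the identity by replacing its last row with $(x,1)$. For large $\Re s$, put $w_W(x)=\Psi(s,R(\bar u(x))W)$. If $\bar u(x)g$ has last row $(x',z)$ with $z\neq0$, then
$$w_{R(g)W}(x)=\omega_\pi(z)|z|_F^{n(s-1)}|\det g|_F^{1-s}\,w_W(x'/z).$$
So $\mathfrak{gl}_n(F)$ acts on the functions $w_W$ by first order differential operators. Their principal parts are the vector fields of the action on $\mathbb P^{n-1}(F)$. Since $K_F$ acts transitively on this space, $p(C)$ acts by an elliptic operator of order $2m$, whose principal symbol does not depend on $s$.

For $g=\exp(tY)$ we have $x'=x$ and $z=1+tx_1$. Hence $Y$ acts by $n[F:\R]\,s\,\Re(x_1)+Y_0$. Here $Y_0$ is independent of $s$, and is the sum of a linear function and a vector field with homogeneous quadratic coefficients. It follows that
$$w_{R(Y)^{2m}W}(x)=P(s,x)\,w_W(0)+O(\|x\|^{2m+1}).$$
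The polynomial $P$ is homogeneous of degree $2m$ in the real coordinates of $x$, and its leading term in $s$ is $(n[F:\R]\,s\,\Re x_1)^{2m}$. When we apply $p(C)$ and evaluate at $0$, only the principal symbol contributes. The result is $Q(s)w_W(0)$, and $Q$ has degree exactly $2m$ by ellipticity.
\end{pf}

By Theorem \ref{thm1}(ii), there are $K_F$-finite $W_0$ and $\phi_0$ with $Z(s,W_0,\phi_0)=L(s)$, where $L(s)=L(s,\pi,\As)$. Choose a nonconstant monic $p$ such that $p(C)$ kills $W_0$ and $\phi_0$. Let $\Sigma$ be the set of $K_F$-types killed by $p(C)$, and let $Q$ be as in Lemma \ref{l:psi}(ii).

Let $f\in\cL(\pi)$. By (\ref{e:L}), $f=hL+h'$ with $h,h'\in\cL_0$. Choose a polynomial $P$ such that $(h'-Pe^{s^2})/Q$ is entire. The function $h_1=h+Pe^{s^2}/L$ belongs to $\cL_0$. By Lemma \ref{l:fac1}, we can thus write
$$f=h_1L+Qh_2h_3,\qquad h_1,h_2,h_3\in\cL_0 .$$
Choose $W'$ with $\Psi(s,W')=h_2$. The vector $R(p(C))R(Y)^{2m}W'$ has no component in $\Sigma$. Write it as $R(\alpha)W_1$, as in Lemma \ref{l:fac2}. Choose $\rho_1,\rho_3$ with $\rho_i^*=h_i$, and put
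$$\phi_1=\phi_{\alpha,\rho_3},\qquad \phi_2=\int_0^\infty\rho_1(t)\,\phi_0(t^{-1}\cdot)\,d^\times t .$$
By (\ref{e:eq2}) and (\ref{e:alpha}), $Z(s,W_0,\phi_2)=h_1L$ and $Z(s,W_1,\phi_1)=Qh_2h_3$.

The two cross terms vanish. We have $Z(s,W_0,\phi_1)=0$ because $R(\alpha)W_0=0$. We have $Z(s,W_1,\phi_2)=0$ because $Z$ is $K_F$-invariant, $p(C)$ kills $\phi_2$, and $W_1$ has no component in $\Sigma$. Therefore
$$Z(s,W_0+W_1,\phi_1+\phi_2)=f(s).\quad\blacksquare$$

\subsection{The exceptional points in the $p$-adic case}\label{s:exc}

From now on $F$ is $p$-adic. Recall that $\pi$ is called \emph{distinguished} if $0\in\cD(\pi)$. For distinguished generic $\pi$ we use three known facts.
\begin{enumerate}[(a)]
\item Every $P_n(F)$-invariant linear form on $\pi$ is $G_n(F)$-invariant. This is due to Bernstein \cite{Ber} in the split case and to Ok \cite{Ok} in the inert case; see also \cite{Mat1}.
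\item In the inert case, the parameter of $\pi$ is conjugate-orthogonal. This follows from Matringe's classification \cite{Mat2} and the case of discrete series \cite{Kab}, \cite{AKT}, \cite{AR}, \cite{Hen}.
\item In the inert case, $\Psi(1,\widetilde W)=\Psi(1,W)$ for all $W$, both sides being defined by analytic continuation. This is due to Offen \cite{Off} for unitary $\pi$, and to Anandavardhanan and Matringe \cite{AM} in general.
\end{enumerate}
The shape of the next two formulas is familiar from the theory of exceptional poles \cite{Mat1}. What we need in addition is that $\kappa$ does not depend on $u$.

\begin{prop}\label{p:exc}
There are a constant $\kappa\neq0$ and nonzero linear forms $\lambda_u$ on $\cW(\pi,\psi)$, for $u\in\cD(\pi)$, such that
$$\Zn(u,W,\phi)=\phi(0)\lambda_u(W),\qquad \Zn(u+1,W,\phi)=\kappa\,\widehat\phi(0)\lambda_u(W).$$
\end{prop}

\begin{pf}
Suppose first that $u=0$. In the split case $L(s,\pi,\As)=L(s,\pi_1\times\widetilde\pi_1)$. In the inert case $L(s,\pi,\As)$ is a factor of $L(s,\pi\times\widetilde\pi)$, by (b). The segments of a generic representation are unlinked \cite[Theorem 9.7]{Zel}, so in both cases $L(s,\pi,\As)$ is regular at $s=1$. Hence $\Psi(s,W)$ is regular at $s=1$. The form $\Psi(1,\cdot)$ is $P_n(F)$-invariant, and nonzero by (D). By (a) it is $G_n(F)$-invariant. As $\omega_\pi$ is trivial on $F^\times$, formula (\ref{e:iw}) gives
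$$\Zn(1,W,\phi)=c\,\widehat\phi(0)\,\frac{\Psi(1,W)}{L(1,\pi,\As)},$$
where $c>0$ depends only on the measures. The representation $\widetilde\pi$ is also distinguished. Applying this formula to it and using (\ref{e:fe}), we get
$$\Zn(0,W,\phi)=c\,\phi(0)\,\frac{\Psi(1,\widetilde W)}{e(0,\pi)L(1,\widetilde\pi,\As)} .$$
In the split case the two invariant forms in $W$ are proportional, by Schur's lemma. In the inert case $L(s,\widetilde\pi,\As)=L(s,\pi,\As)$ by (b), so (c) shows that they are proportional with ratio $e(0,\pi)$.

For general $u$, lift $u$ to $\C$ and apply this to the distinguished representation $\pi_u=\pi\otimes|\det|_E^{u/2}$. We obtain the two formulas, with a constant $\kappa_u\neq0$.

In the inert case $\kappa_u=e(0,\pi_u)$. We have $e(s,\pi_u)=e(\frac12,\pi_u)B^{1/2-s}$, where $B>0$ is unchanged by unramified twists. By (b) and Proposition \ref{p:root}, $e(\frac12,\pi_u)=\omega_{\pi_u}(\tau^2)^{n-1}$. This equals $1$, since $\tau^2\in F^\times$. So $\kappa_u=B^{1/2}$ for all $u$.

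In the split case, let $u$ and $u+\delta$ belong to $\cD(\pi)$. Then $\pi_1\otimes|\det|_F^\delta\simeq\pi_1$. So $W^\delta(g_1,g_2)=W(g_1,g_2)|\det g_1|_F^\delta$ defines an automorphism of $\cW(\pi,\psi)$, and $\Zn(s+\delta,W,\phi)=\Zn(s,W^\delta,\phi)$. Hence $\kappa_{u+\delta}=\kappa_u$.
\end{pf}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2} in the $p$-adic case}\label{s:p}

Theorem \ref{thm1} is the case $f=1$ of Theorem \ref{thm2}(ii). The condition in Theorem \ref{thm2}(ii) is necessary by Proposition \ref{p:exc}. We prove that it is sufficient.

Put $X=q^{-s}$, $\cD=\cD(\pi)$ and
$$M=\{\phi\in\cS(F^n)\mid\phi(0)=\widehat\phi(0)=0\}.$$
Let $\mathcal I$ be the span of the $\Zn(s,W,\phi)$ with $\phi\in M$. By (\ref{e:eq1}), it is an ideal of $\C[X^{\pm1}]$. Let $\varpi$ be a uniformizer of $F$, and let $T\phi=\phi(\varpi^{-1}\cdot)$. By (\ref{e:eq2}), replacing $\phi$ by $T\phi$ multiplies $\Zn$ by $\omega_\pi(\varpi)X^n$.

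\begin{lem}\label{l:I}
The ideal $\mathcal I$ consists of the Laurent polynomials that vanish on $\cD\cup(\cD+1)$.
\end{lem}

\begin{pf}
The operator $(1-T)(1-q^nT)$ maps $\cS(F^n)$ into $M$. By (B), $\mathcal I$ therefore contains the squarefree polynomial $(1-\omega_\pi(\varpi)X^n)(1-\omega_\pi(\varpi)q^nX^n)$. So $\mathcal I$ is determined by its zeros. At a zero $u$ we can write $\Zn(u,W,\phi)=\phi(0)\lambda(W)+\widehat\phi(0)\lambda'(W)$, and $\lambda,\lambda'$ are not both zero, by (B). By (\ref{e:eq1}), $\lambda\neq0$ implies $u\in\cD$, and $\lambda'\neq0$ implies $u-1\in\cD$. Conversely, all points of $\cD\cup(\cD+1)$ are zeros, by Proposition \ref{p:exc}.
\end{pf}

\begin{lem}\label{l:W}
For every $(c_u)\in\C^{\cD}$, there is a pure $W$ such that $\lambda_u(W)=c_u$ for all $u\in\cD$ and $\{\Zn(s,W,\phi)\mid\phi\in M\}=\mathcal I$.
\end{lem}

\begin{pf}
Every finite-dimensional smooth representation of $\SL_n(F)$ is trivial. The invariant distributions on $F^n$ are spanned by $\phi(0)$ and $\widehat\phi(0)$. Hence $M$ has no proper $\SL_n(F)$-stable subspace $M'$ of finite codimension, since $\SL_n(F)$ would act trivially on $\cS(F^n)/M'$. In the split case the $\pi_i$ have no such subspace either, as they are irreducible and are not characters.

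We first check that $\ell=(\lambda_u)_{u\in\cD}$ maps the pure vectors onto $\C^\cD$. The $\lambda_u$ transform under distinct characters of $G_n(F)$, so they are linearly independent. This suffices in the inert case. In the split case, every nontrivial combination of them is a nonzero $\SL_n(F)$-invariant bilinear form on $\pi_1\times\pi_2$, and so has infinite rank. Lemma \ref{l:gen}, with $r=1$ and $Y=\C^\cD\setminus\{0\}$, gives $W_1$ such that the forms $\lambda_u(W_1\otimes\cdot)$ are independent. We can then solve for $W_2$.

The nonzero ideal $\mathcal I$ is free of rank $n$ over $A=\C[X^{\pm n}]$. Choose a basis. For $\phi\in M$, let $b_1(W,\phi),\dots,b_n(W,\phi)\in A$ be the coordinates of $\Zn(s,W,\phi)$. For $y=(x,\xi)$ in $Y=\C^\times\times(\C^n\setminus\{0\})$, put
$$t_y(W,\phi)=\sum_j\xi_j\,b_j(W,\phi)\big|_{X^n=x} .$$
Each $t_y$ is nonzero and $\SL_n(F)$-invariant. For fixed $W$, the set $\{\Zn(s,W,\phi)\mid\phi\in M\}$ is an $A$-submodule of $\mathcal I$. A proper submodule lies in the kernel of a surjection onto a residue field of $A$. So this set equals $\mathcal I$ as soon as $t_y(W,\cdot)\neq0$ for all $y\in Y$. By Lemma \ref{l:gen}, it remains to show that each $t_y$ is wide.

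In the inert case, the radical of $t_y$ in $M$ is a proper $\SL_n(F)$-stable subspace. It has infinite codimension, so $t_y$ has infinite rank.

In the split case, $t_y$ is a trilinear form on $\pi_1\times\pi_2\times M_x$, where $M_x=M/(T-\omega_\pi(\varpi)x)M$. An open subgroup $J$ of $\SL_n(\cO_F)$ has finitely many orbits on the primitive vectors of $\cO_F^n$. So $\cS(F^n)^J$ is finitely generated over $\C[T^{\pm1}]$, and hence so is $M^J$. Thus $M_x$ is an admissible representation of $\SL_n(F)$. So are $\pi_1$ and $\pi_2$, because they have central characters and $F^\times\SL_n(F)$ is open in $G_n(F)$. By Lemma \ref{l:wide}, $t_y$ is wide.
\end{pf}

Let $f$ satisfy the condition of Theorem \ref{thm2}(ii). The matrix with rows $(f(u))_{u\in\cD}$ and $(f(u+1))_{u\in\cD}$ has rank at most one. So there are $a,b\in\C$ and $(c_u)\in\C^\cD$ with
$$f(u)=ac_u,\qquad f(u+1)=\kappa bc_u\qquad(u\in\cD).$$
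Take $W$ as in Lemma \ref{l:W}, and take $\phi_0$ with $\phi_0(0)=a$ and $\widehat\phi_0(0)=b$. By Proposition \ref{p:exc} and Lemma \ref{l:I}, $f-\Zn(\cdot,W,\phi_0)$ belongs to $\mathcal I$. It therefore equals $\Zn(\cdot,W,\phi_1)$ for some $\phi_1\in M$, and
$$Z(s,W,\phi_0+\phi_1)=f(s)L(s,\pi,\As).\quad\blacksquare$$

\end{document}
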